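\documentclass[12pt,a4paper,aps]{revtex4}
\usepackage{amssymb,amsmath,slashed}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PT}{\mathrm{PT}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ab}[1]{\langle #1\rangle}

\begin{document}

\title{Quark and gluon scattering in agravity at any multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all tree-level amplitudes of massless quarks and gluons in agravity, for any number of particles, any helicities and to all orders in the gravitational couplings. The results also hold when an Einstein--Hilbert term is added. We prove that no such amplitude depends on the $R^2$ coupling $f_0$, and that an amplitude with $n_\pm$ particles of positive and negative helicity has degree less than $\min(n_-,n_+)$ in $f_2^2$. We then derive two on-shell recursion relations, both without boundary terms, which generate every amplitude from the three-point amplitudes of QCD and the four-point graviton exchange. No graviton self-interaction has to be supplied. We give closed expressions at all multiplicities for the gravitational part of the maximally helicity violating (MHV) amplitudes of quarks and gluons and of the next-to-MHV gluon amplitudes. At four points we correct an earlier result for $gg\to gg$ and add its interference with QCD.
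\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) coupled to matter is not perturbatively renormalizable \cite{tHV}. Adding terms quadratic in the curvature makes it renormalizable, at the price of a spin-2 ghost \cite{Stelle}. Agravity \cite{agravity} is the version of this theory without a mass scale. Its graviton propagator falls as $1/p^4$, and it describes quadratic gravity at ultra-Planckian energies.

The scattering of matter in these theories has been studied for small numbers of particles. Infrared enhancements were identified in Ref.~\cite{SSV}, and Holdom analyzed photon--photon scattering and high-energy cross sections \cite{Holdom}. Cunha and Lehum computed the $2\to2$ scattering of quarks and gluons by the exchange of one graviton \cite{CL1}. They later treated QED, including the interference with photon exchange, and noted that the scalar mode drops out of one-graviton exchange between massless fermions and photons \cite{CL2}. Amplitudes with external gravitons were studied in Refs.~\cite{Dona,Menezes}.

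Multi-trace gluon amplitudes of arbitrary multiplicity are known in related theories. These are the non-minimal conformal supergravity of the twistor string \cite{Witten,BW}, its mass deformation \cite{ACJS,JMT}, and Einstein--Yang--Mills theory with a dilaton and a $B$-field \cite{CHY}. All of them contain extra fields that are exchanged between color traces. Their amplitudes differ from those of agravity already at four points.

Our objective is the complete tree-level S-matrix of quarks and gluons in agravity itself. To our knowledge it has not been obtained before. We use two recursions. The first is a Britto--Cachazo--Feng--Witten (BCFW) shift \cite{BCFW} that never passes through a graviton. We control it by adapting the background-field method of Refs.~\cite{AHK,Cheung} to an off-shell metric. It reduces every process to the purely gravitational scattering of parton pairs. The second recursion computes these remaining amplitudes with a new shift, for which the double pole of the graviton attached to a pair turns out to be absent. It uses all-line power counting as in Ref.~\cite{CEK}, and the idea of dividing an amplitude by its zeros \cite{CKNST}.

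Sec.~\ref{sec2} introduces the model and proves two general properties of its amplitudes. Sec.~\ref{sec3} contains the recursions, Eqs.~\eqref{rec1} and \eqref{rec2}, and their closed solutions, Eqs.~\eqref{mhv}, \eqref{nmhv2} and \eqref{nmhv3}. We conclude in Sec.~\ref{sec4}. The six-point vertices are derived in the Appendix.

We set $c=\hbar=1$, with signature $(+,-,-,-)$ and $R_{\mu\nu}=\partial_\rho\Gamma^\rho_{\mu\nu}-\cdots$.

\section{The QCD-agravity action and its tree diagrams}\label{sec2}

We consider the action
\begin{equation}\label{action}
S=\int d^4x\sqrt{-g}\left\{\frac{R^2}{6f_0^2}+\frac{1}{f_2^2}\Big(\frac13R^2-R_{\mu\nu}R^{\mu\nu}-M_2^2R\Big)-\frac14G^a_{\mu\nu}G^{a\mu\nu}+\ii\bar\psi_f\slashed{D}\psi_f\right\},
\end{equation}
with gauge group $SU(N_c)$ and gauge coupling $g_s$. Agravity is the case $M_2=0$. In general $M_{2}^2=f_2^2M_P^2/2$ and $M_0^2=f_0^2M_P^2/2$ are the squared masses of the spin-2 and spin-0 modes, where $M_P$ is the reduced Planck mass. We abbreviate
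\begin{equation}
\kappa=\frac{f_2^2}{2},\qquad \Delta(P)=P^2(P^2-M_2^2),\qquad \rho(P)=\frac{P^2}{P^2-M_2^2}.
\end{equation}
Write $g_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$. For two conserved sources coupled through $-\frac12h_{\mu\nu}J^{\mu\nu}$, the graviton propagator \cite{Stelle,agravity} gives the exchange amplitude
\begin{equation}\label{exchange}
\kappa\,\frac{J_L\cdot J_R-\frac13\tr J_L\,\tr J_R}{\Delta(P)}-\frac{f_0^2}{12}\,\frac{\tr J_L\,\tr J_R}{P^2(P^2-M_0^2)} .
\end{equation}

All particles are outgoing, with generic complex momenta $p=\lambda\tilde\lambda$, so that amplitudes are rational functions of the spinors. Our conventions are those of Ref.~\cite{Dixon}, with the overall factor $\ii$ removed:
\begin{equation}
2(\lambda_a\tilde\lambda_b)\cdot(\lambda_c\tilde\lambda_d)=\ab{ac}[db],\qquad
\epsilon^+_p=\frac{\sqrt2\,\lambda_r\tilde\lambda_p}{\ab{rp}},\qquad
\epsilon^-_p=\frac{\sqrt2\,\lambda_p\tilde\lambda_r}{[pr]} .
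\end{equation}
Each quark line carries its own flavor. Identical flavors follow by antisymmetrization.

We use the standard relation between trees and classical solutions \cite{BG,RS}. One multiplies the plane waves of $n-1$ particles by nilpotent parameters and solves the field equations in powers of these parameters. The term labeled by a subset $I$ of the particles has momentum $P_I=\sum_{l\in I}p_l$. The amplitude is the source of the highest term, contracted with the wave function of the last particle. It does not depend on the gauge or on the parametrization of the fields.

Deleting the graviton lines of a tree diagram leaves $m$ connected pieces, which we call \emph{clusters}. They define a partition $\pi$ of the $n$ external partons. Counting vertices and propagators at fixed $M_2$ and $f_0/f_2$ gives
\begin{equation}\label{clusters}
\M=\sum_\pi \M_\pi,\qquad \M_\pi\propto g_s^{\,n-2m}\kappa^{m-1}.
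\end{equation}
Each $\M_\pi$ is gauge invariant, because it is the term of order $g_s^{n-2m}$ in a theory where each cluster belongs to its own copy of QCD. For gluons, the clusters are the color traces.

A cluster with two partons, $i$ of negative and $a$ of positive helicity, will be called a \emph{pair}. Let $P=p_i+p_a$ and $v=\lambda_i\tilde\lambda_a$, so that $v^2=v\cdot P=0$. Omitting the color delta, the energy-momentum tensor of a pair is
\begin{equation}\label{T}
T_{\rm gluon}^{\mu\nu}=-2v^\mu v^\nu,\qquad T_{\rm quark}^{\mu\nu}=v^{(\mu}(p_i-p_a)^{\nu)} .
\end{equation}
In the second case we take $i$ to be the quark. The other assignment follows by charge conjugation. The two tensors are related by a rotation of the pair that leaves $P$ fixed:
\begin{equation}\label{D}
T_{\rm quark}=\mathcal D\,T_{\rm gluon},\qquad
\mathcal D=\frac14\Big(\lambda_a\cdot\frac{\partial}{\partial\lambda_i}-\tilde\lambda_i\cdot\frac{\partial}{\partial\tilde\lambda_a}\Big).
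\end{equation}

Two properties hold at every multiplicity.

\medskip\noindent\textbf{Property 1.} \emph{At fixed $f_2$ and $M_2$, every $\M_\pi$ is independent of $f_0$.}

The combination $\frac13R^2-R_{\mu\nu}R^{\mu\nu}$ is proportional to the square of the Weyl tensor up to a topological term, so its variation is traceless. The energy-momentum tensor of the matter is traceless on shell. The trace of the metric equation is therefore $(\Box+M_0^2)R=0$. A lowest nonvanishing term $R_I$ of the perturbative solution would satisfy $(P_I^2-M_0^2)R_I=0$ with $2\le|I|\le n-2$, which is impossible for generic momenta. Hence $R=0$ at all orders that enter the amplitude. The variation of $\int\sqrt{-g}\,R^2$ vanishes when $R=0$, so the same fields solve the equations for every $f_0$. The argument applies to any number of copies of QCD, and thus to each $\M_\pi$.

\medskip\noindent\textbf{Property 2.} \emph{$\M_\pi$ vanishes unless every cluster contains both signs of helicity.}

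A cluster with a quark line contains both signs, by chirality conservation. Consider a cluster of positive-helicity gluons and cut the gravitons attached to it. What remains is a Yang--Mills amplitude in an off-shell metric made of plane waves. The usual self-duality argument \cite{RS} extends to this setting as follows.

Build the solution from the metric waves and all gluons but one. Let $G^-$ be the anti-self-dual part of the field strength in the curved metric. If $G^-$ vanishes below order $I$, then $G^-_I$ is anti-self-dual in the flat metric, and it equals $\ii(P_I\wedge A_I)^-$ plus known terms. The map $A\mapsto(P\wedge A)^-$ is onto when $P^2\ne0$. We can thus impose $G^-=0$ below the highest order, and this solves the Yang--Mills equations by the Bianchi identity. The highest source is then proportional to $dG^-_{\rm top}$. The amplitude is proportional to $\int f\wedge G^-_{\rm top}$, where $f$ is the field strength of the last gluon. This vanishes because $f$ is self-dual. Parity gives the opposite case.

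It follows that $m\le\min(n_-,n_+)$. By Eq.~\eqref{clusters}, MHV amplitudes ($n_-=2$) terminate at order $f_2^2$, and next-to-MHV (NMHV) amplitudes ($n_-=3$) at order $f_2^4$.

\section{Agravity-Mediated Multiparton Processes}\label{sec3}

\subsection*{Reduction to the Scattering of Pairs}

Let $n\ge4$, and suppose that some cluster has at least three partons. Choose in it a parton $i$ of negative helicity and a parton $a$ of positive helicity that are not the two ends of one quark line. This is always possible. For a gluon cluster we use Property 2. With one quark line we take a gluon and the end of the line that has the opposite helicity. With several lines we take ends of different lines. Shift
\begin{equation}\label{shift1}
\tilde\lambda_i\to\tilde\lambda_i+z\tilde\lambda_a,\qquad \lambda_a\to\lambda_a-z\lambda_i,
\end{equation}
so that $p_i\to p_i+zv$ and $p_a\to p_a-zv$, with $v=\lambda_i\tilde\lambda_a$. We show below that $\M_\pi(z)=\mathcal O(1/z)$. The path from $i$ to $a$ contains no graviton, so Cauchy's theorem gives
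\begin{equation}\label{rec1}
\M_\pi=\sum_{\text{parton channels}}\ \sum_{\text{states}}\frac{\hat\M_L\,\hat\M_R}{P_L^2}.
\end{equation}
Hats denote evaluation at the pole. Both factors have fewer than $n$ partons, and each of the other clusters lies entirely in one of them. We continue spinors by $\lambda_{-P}=\lambda_P$ and $\tilde\lambda_{-P}=-\tilde\lambda_P$, and the usual signs for quark lines are understood.

To prove the estimate, cut the gravitons attached to the chosen cluster. Their momenta and polarizations do not depend on $z$, so it suffices to treat QCD in an off-shell metric. The amplitude is then the two-point function of fluctuations $\delta A,\delta\psi$ in the background generated by the metric waves and the unshifted partons.

Since the cluster has a third parton, every momentum $k$ in the expansion of the metric has $v\cdot k\neq0$. We can therefore invert $v\cdot\partial$ at each order and make three choices:
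\begin{enumerate}
\item Solve $(\nabla\sigma)^2=0$ with $\sigma=v\cdot x+\cdots$.
\item Take coordinates in which $\sigma=v\cdot x$ and $\nabla^\mu\sigma=v^\mu$.
\item Take a vierbein that is parallel along the geodesic vector field $\nabla\sigma$.
\end{enumerate}
These choices give
\begin{equation}\label{lc}
g^{\mu\nu}v_\nu=v^\mu,\qquad e_\alpha^\mu v_\mu=v_\alpha,\qquad v^\mu\omega_\mu=0 ,
\end{equation}
where $\omega_\mu$ is the spin connection. In the same way we set $v^\mu A_\mu=0$ in the background. The only exception is its highest term, of momentum $-p_i-p_a$, which occurs only in diagrams with a single vertex on the path.

Use background Feynman gauge, refer $\delta A$ to the vierbein, and absorb a factor $(-g)^{1/4}$ into both fluctuations. Derivatives of the fluctuations then occur only in $g^{\mu\nu}D_\mu\delta A_\alpha D_\nu\delta A^\alpha$ and $e^\mu_\alpha\,\delta\bar\psi\gamma^\alpha D_\mu\delta\psi$. By Eq.~\eqref{lc}, all vertices are independent of $z$, apart from the exceptional one. A gluon propagator on the path is $\mathcal O(1/z)$, and a quark propagator is a multiple of $\slashed v$ plus $\mathcal O(1/z)$. The external wave functions are also independent of $z$. Gluon polarizations can be taken proportional to $v$, and the quark spinors $\lambda_i$ and $\tilde\lambda_a$ are annihilated by $\slashed v$.

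There are three kinds of path.
\begin{enumerate}
\item A path that contains a gluon propagator is $\mathcal O(1/z)$.
\item A path whose propagators are all quarks ends on at least one external gluon, by our choice of $i$ and $a$. That gluon places $\slashed v$ next to a quark propagator. Since $\slashed v^2=0$, the path is $\mathcal O(1/z)$.
\item A path with no propagator is a single vertex. For a quark and a gluon, $\slashed v$ annihilates the quark spinor. For two gluons, the vertex must contain the background gauge field, because the cluster has a third parton. This excludes the terms $R_{\alpha\beta}$ and $(\omega^\mu\omega_\mu)_{\alpha\beta}$. The remaining terms are proportional to $\eta_{\alpha\beta}$ or antisymmetric, and they vanish on $v^\alpha v^\beta$.
\end{enumerate}
This proves Eq.~\eqref{rec1}.

In a pure gluon cluster the shift is also valid when $a$ has negative helicity. Then $\epsilon_a\propto\lambda_a\tilde\lambda_i-zp_i$, while gauge invariance lets us replace $\epsilon_i\propto v$ by $-p_i/z$. Paths with a propagator are again $\mathcal O(1/z)$. In a single vertex, the $\eta_{\alpha\beta}$ term vanishes, and the antisymmetric term, whose coefficient is independent of $z$, gives $\mathcal O(1/z)$.

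Iterating Eq.~\eqref{rec1}, we are left with three-point QCD amplitudes and amplitudes in which every cluster is a pair. The shift \eqref{shift1} fails for the latter, since it leaves $T_{\rm gluon}$ unchanged.

\subsection*{Scattering of Any Number of Pairs}

Let $\M$ now be an amplitude of $m$ pairs, labeled by $X$. For $m=2$, Eq.~\eqref{exchange} gives
\begin{equation}\label{two}
\M=\kappa\,T_A\cdot T_B/\Delta(P_A).
\end{equation}
For $m\ge3$ we deform each pair, at fixed $\lambda_i$ and $\lambda_a$, by
\begin{equation}\label{shift2}
\tilde\lambda_a\to w_X\tilde\lambda_a,\qquad \tilde\lambda_i\to w_X\tilde\lambda_i+c_X\tilde\lambda_a .
\end{equation}
Then $\hat P_X=w_XP_X+c_Xv_X$, $\hat v_X=w_Xv_X$ and $\hat P_X^2=w_X^2P_X^2$. Momentum conservation restricts $(w_X,c_X)$ to a linear space $\mathcal L$ of dimension $2m-4$. We take a generic line $w_X=1+zw_X'$, $c_X=zc'_X$ in $\mathcal L$.

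For a set $F$ of quark pairs, let $\M_F$ be the amplitude in which these pairs are replaced by gluon pairs. Define
\begin{equation}\label{Mcirc}
\M^\circ=\sum_F\Big(\prod_{X\in F}(-\mathcal D_X)\Big)\M_F,\qquad
\Phi(z)=\prod_{X}\frac{w_X^2P_X^2-M_2^2}{w_X^2\,(P_X^2-M_2^2)},
\end{equation}
where the second product runs over the gluon pairs of $\M$. The term $F=\emptyset$ is $\M$ itself, and the other terms have fewer quark pairs. In agravity $\Phi=1$. The second recursion is
\begin{equation}\label{rec2}
\M^\circ=-\sum_{z_*}\ \underset{z=z_*}{\mathrm{Res}}\ \frac{\Phi(z)\,\M^\circ(z)}{z}.
\end{equation}
\emph{The sum contains only parton poles and graviton poles with at least two pairs on each side. All residues are determined by amplitudes with fewer pairs, or with the same number of pairs and fewer quarks.} We prove this in four steps.

\medskip\noindent\emph{(i) The line is nondegenerate.} Its direction is a generic point of $\mathcal L$. No propagator momentum is null there, since none is null at the undeformed point of $\mathcal L$.

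At $w_X=0$ we need $c_X\ne0$, and we need all propagators other than $1/\Delta(\hat P_X)$ to be finite. This is an open condition, so one example suffices. Take the other pairs generic, subject only to their total momentum being a null vector $-\lambda_i\tilde\lambda_a$, and choose $\lambda_a$ and $\tilde\lambda_i$ freely. With $(w_X,c_X)=(0,1)$ this is a generic configuration of $2m-1$ null momenta, so the condition holds. The vectors $P$ and $v$ of two other pairs span $\mathbb C^4$. Hence the same space $\mathcal L$ contains points with all $w\ne0$, any of which can serve as the undeformed point.

Where all $w\neq0$, the maps \eqref{shift2} form a group, and the spaces $\mathcal L$ foliate the generic kinematics. A locus of codimension two, such as the intersection of two poles, meets a generic leaf in codimension two. A generic line therefore crosses the poles there one at a time and transversally.

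\medskip\noindent\emph{(ii) There are no poles in single-pair channels.} The propagator $1/\Delta(\hat P_X)$ occurs only when $X$ is attached to the diagram by one graviton. Such a diagram depends on $X$ only through $\hat P_X$ and, linearly, through $\hat T_X$. For a quark pair these diagrams cancel in $\M^\circ$, by Eq.~\eqref{D}.

For a gluon pair they sum to $-2\kappa\,\hat v\cdot J\cdot\hat v/\Delta(\hat P)$, where $J^{\mu\nu}$ is the amputated current of all the other pairs and we drop the label $X$. These pairs are on shell, so $J$ is conserved: $J\cdot(wP+cv)=0$. It follows that $c^2\,v\cdot J\cdot v=w^2\,P\cdot J\cdot P$, and therefore
\begin{equation}\label{zero}
\frac{\hat v\cdot J\cdot\hat v}{\Delta(\hat P)}=\frac{w^2}{w^2P^2-M_2^2}\ \frac{P\cdot J\cdot P}{c^2P^2}.
\end{equation}
By step (i), $J$ is regular at $w=0$ and $c\ne0$ there. The first factor on the right is cancelled by $\Phi$.

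In the remaining diagrams the pair absorbs at least two gravitons. Its vertices come from the Maxwell action, so these diagrams are linear in the field strength of $a$. That field strength is proportional to $w^2\tilde\lambda_a\tilde\lambda_a$, which cancels the pole of $\Phi$.

These statements apply to every $\M_F$, and derivatives with respect to other pairs do not affect them. Thus $\Phi\M^\circ$ is regular at all zeros of $\Delta(\hat P_X)$.

\medskip\noindent\emph{(iii) There is no boundary term.} The amplitudes have mass dimension $4-2m$ and total helicity zero. Hence
\begin{equation}
\M^\circ(\lambda,z\tilde\lambda;M_2^2)=z^{4-2m}\M^\circ(\lambda,\tilde\lambda;M_2^2/z^2).
\end{equation}
By step (i), the deformed spinors divided by $z$ approach a nonsingular configuration. Since $\Phi$ is bounded at infinity, $\Phi\M^\circ=\mathcal O(z^{4-2m})$, which vanishes for $m\geq3$. This proves Eq.~\eqref{rec2}.

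\medskip\noindent\emph{(iv) The residues are known.} The terms with $F\ne\emptyset$ are known functions, by induction on the number of quark pairs. It remains to consider $\M$. A parton pole splits one pair in two, and its residue is a product of amplitudes with at most $m-1$ pairs each.

For a graviton pole, take first $M_2\ne0$. Property 1 excludes a pole at $M_0^2$. Near the other two poles, Eq.~\eqref{exchange} gives, respectively,
\begin{equation}\label{gravres}
\M\simeq-\frac{\kappa}{M_2^2}\sum_{\sigma=\pm2}\frac{(J_L\cdot\epsilon_\sigma)(J_R\cdot\bar\epsilon_\sigma)}{P^2},\qquad
\M\simeq\frac{\kappa}{M_2^2}\sum_{\sigma=-2}^{2}\frac{(J_L\cdot\epsilon_\sigma)(J_R\cdot\bar\epsilon_\sigma)}{P^2-M_2^2},
\end{equation}
where $\epsilon_\sigma$ and $\bar\epsilon_\sigma$ are dual bases of polarization tensors. Replace the whole side $R$ by a single gluon pair $Z$ with the same momentum. Then
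\begin{equation}\label{probe}
v_Z\cdot J_L\cdot v_Z=-\frac1{2\kappa}\lim_{\Delta(P)\to0}\Delta(P)\,\M(L,Z).
\end{equation}
At $P^2=M_2^2$, the vector $v_Z$ ranges over all null directions orthogonal to $P$, and the tensors $v_Zv_Z$ span the five polarizations. At $P^2=0$, the branches $[ia]=0$ and $\ab{ia}=0$ of the pair $Z$ give the two helicities. Hence Eq.~\eqref{probe} and its analogue for $J_R$ supply every factor in Eq.~\eqref{gravres}. Since $R$ has at least two pairs, $\M(L,Z)$ has at most $m-1$.

Every Feynman diagram is regular at $M_2=0$ for generic momenta. The agravity amplitude is therefore the limit $M_2\to0$ of the result. This completes the proof.

\medskip
Together, Eqs.~\eqref{rec1}, \eqref{two} and \eqref{rec2} determine all tree amplitudes of quarks and gluons in the theory \eqref{action}.

For three pairs it is convenient to have a form without auxiliary parameters. With $A=(i,a)$ and $\Delta_X=\Delta(P_X)$, the Appendix gives
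\begin{equation}\label{three}
\frac{\M}{\kappa^2}=-\frac{2\,(P_A^2+P_B^2+P_C^2-M_2^2)\,Y^2}{\Delta_A\Delta_B\Delta_C}
+\sum_{\text{perms}}\frac{\mathcal N\,\tilde{\mathcal N}}{4\Delta_B\Delta_C\,\ell^2}.
\end{equation}
The sum is over the six permutations of $A,B,C$, and
\begin{align}
Y&=(\tau_B\cdot\tau_C)(\tau_A\cdot P_B)+\text{cyclic},\qquad \ell=p_i+P_B,\qquad
\mathcal N=\langle i|\slashed\tau_B\slashed\ell\slashed\tau_C|a],\nonumber\\
\tilde{\mathcal N}&=\begin{cases}\mathcal N&\text{if $A$ is a gluon pair},\\
4(\tau_B\cdot p_i)(\tau_C\cdot p_a)+\ell^2\,\tau_B\cdot\tau_C&\text{if $A$ is a quark pair}.\end{cases}
\end{align}
In Eq.~\eqref{three}, each product $\tau_X^\mu\tau_X^\nu$ is to be replaced by the tensor $T_X^{\mu\nu}$ of Eq.~\eqref{T}.

\subsection*{MHV Scattering of Quarks and Gluons}

We normalize the generators by $\tr(t^at^b)=\delta^{ab}$. An ordered cluster $A=(i,1,\dots,r)$ carries a trace of generators if it consists of gluons. If $i$ and $r$ are the ends of a quark line, it carries a string of generators. We denote by $\A(A|B|\cdots)$ the coefficient of $g_s^{n-2m}\kappa^{m-1}$ times these color factors, and write
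\begin{equation}
\PT(A)=\frac1{\ab{i1}\ab{12}\cdots\ab{ri}},\qquad \rho_A=\rho(P_A).
\end{equation}
The terms with $m=1$ are the known amplitudes of QCD \cite{DHPS}.

Let $i$ and $j$ be the only partons of negative helicity. By Property 2, the gravitational part of the amplitude has exactly two clusters, with $i\in A$ and $j\in B$. It is
\begin{equation}\label{mhv}
\A(A|B)=\rho_A\,\PT(A)\,\PT(B)\times
\begin{cases}
\ab{ij}^4&\text{no quarks},\\
\ab{ij}^3\ab{aj}&\text{quark line }(i,a),\\
\frac14\ab{ij}^2\big(\ab{ij}\ab{ab}+3\ab{ib}\ab{aj}\big)&\text{quark lines }(i,a),(j,b).
\end{cases}
\end{equation}
The first line has the form of the corresponding component of the double-trace amplitude in non-minimal conformal supergravity \cite{Witten,JMT}. The component with $i$ and $j$ in one trace is nonzero in that theory and vanishes here.

For two gluon pairs, Eq.~\eqref{two} equals $\kappa\ab{ij}^2[ab]^2/\Delta$. The identity $\ab{ia}[ab]\ab{bj}=-P_A^2\ab{ij}$ turns this into the first line of Eq.~\eqref{mhv}. Applying $\mathcal D_A$ and $\mathcal D_B$ gives the other two.

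For a longer cluster, shift $i$ and the adjacent gluon $1$. One factor in Eq.~\eqref{rec1} has at most one negative helicity. It must then be a single cluster, and hence a three-point amplitude. Such an amplitude is nonzero only in the channel $(1,2)$, where it equals $-[12]\ab{i2}/\ab{i1}$. The contribution of this channel is
\begin{equation}\label{soft}
\frac{\ab{i2}}{\ab{i1}\ab{12}}\ \A(i,2,\dots,r|\cdots).
\end{equation}
In the reduced amplitude all $\lambda$'s and $P_A$ are unchanged, while $\tilde\lambda_2\to\tilde\lambda_2+\tilde\lambda_1\ab{i1}/\ab{i2}$. Equation~\eqref{mhv} follows by induction.

Below we also need this channel when gluon $1$ has negative and gluon $2$ positive helicity. The three-point amplitude then supplies an extra factor $\ab{i1}^4/\ab{i2}^4$, and gluon $2$ has negative helicity in the reduced amplitude.

\subsection*{NMHV Gluon Scattering}

Let the gluons $i,j,k$ have negative helicity. For a trace $A=(i,1,\dots,r)$, positions $1\le x\le y\le r$ and a momentum $P$, define
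\begin{gather}
K=p_1+\dots+p_x,\qquad Q=p_{x+1}+\dots+p_y+P,\nonumber\\
\langle\varphi|=\langle i|KQ,\qquad \langle\chi|=\langle\varphi|+Q^2\langle i|,\nonumber\\
W_{xy}(P)=\frac1{Q^2}\,\PT(i,1,\dots,x,\chi,x+1,\dots,y,\varphi,y+1,\dots,r).\label{W}
\end{gather}
These functions play the role of the $R$-invariants of Ref.~\cite{DH}. Here the momentum of another trace can enter $Q$.

The nonzero double-trace amplitudes have $i,k\in A$ and $j\in B$, up to relabeling. They are
\begin{equation}\label{nmhv2}
\A(A|B)=\rho_B\,\PT(B)\Big[\sum_{x\le y<r}N_1^4\,W_{xy}(P_B)+\sum_{x+2\le y\le r}N_2^4\,W_{xy}(0)\Big],
\end{equation}
with numerators that depend on the position of $k$:
\begin{equation}\label{table}
\begin{array}{c|ccc}
 &k\le x&\quad x<k\le y\quad&y<k\\\hline
N_1&\ab{ik}\ab{\chi j}&\ab{i\varphi}\ab{kj}&\ab{ik}\ab{\varphi j}\\
N_2&\ab{ij}\ab{ik}Q^2&\ab{ij}\ab{k\varphi}&0
\end{array}
\end{equation}

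The nonzero triple-trace amplitudes have $i\in A$, $j\in B$ and $k\in C$. They are
\begin{align}\label{nmhv3}
\A(A|B|C)={}&\sum_{\text{perms}}\rho_B\rho_C\,\PT(B)\PT(C)\,\ab{ik}^4\sum_{x=1}^{r-1}\sum_{y=x}^{r}\ab{\varphi j}^4\,W_{xy}(P_B)\nonumber\\
&-\frac{\PT(A)\PT(B)\PT(C)}{\Delta_A\Delta_B\Delta_C}\Big[(P_A^2+P_B^2+P_C^2-M_2^2)\,\mathcal Y^2\nonumber\\
&\qquad\qquad+\sum_{\text{perms}}\frac{\Delta_A}{\ell^2}\,\ab{ij}^2\ab{i|P_AP_C|k}^2\ab{k|\ell P_B|j}^2\Big],
\end{align}
where the permutations act on $(A,i),(B,j),(C,k)$, the gluon $r$ is the last one of $A$, and
\begin{equation}
\mathcal Y=\ab{jk}\ab{j|P_BP_C|k}\ab{i|P_AP_B|i}+\text{cyclic},\qquad
\ell=P_B+\frac{\lambda_i\,\langle r|P_A}{\ab{ri}} .
\end{equation}
By Property 2 there are no further gravitational terms.

To prove these formulas, shift $i$ and $1$. Each channel either is of the type \eqref{soft} or joins two MHV amplitudes. We keep the latter terms and repeat the shift in the reduced amplitude of Eq.~\eqref{soft}. After $x-1$ steps, the neighbor of $i$ is gluon $x$, with momentum $p_x'=\lambda_x\langle i|K/\ab{ix}$. The accumulated factor is $\ab{ix}/(\ab{i1}\cdots\ab{x-1\,x})$.

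Consider the channel that contains the gluons $x,\dots,y$, together with other traces of total momentum $P$. Its invariant mass squared is $(p'_x+Q)^2=\ab{\chi x}/\ab{ix}$. At the pole $\hat\lambda_x=\chi\ab{ix}/\ab{i\varphi}$. The spinor of the internal gluon is proportional to $\varphi$, and its normalization cancels between the two factors. Using $\ab{\chi\varphi}=Q^2\ab{i\varphi}$, we find
\begin{equation}
\frac{\ab{ix}}{\ab{i1}\cdots\ab{x-1\,x}}\,\frac{\ab{ix}}{\ab{\chi x}}\,
\PT(\hat x,x+1,\dots,y,\varphi)\,\PT(i,\varphi,y+1,\dots,r)=W_{xy}(P).
\end{equation}
It remains to multiply by the two MHV numerators and by the factors $\rho\,\PT$ of the other traces.

With two traces, $B$ lies either on the side of $x$ or on the side of $i$. This gives the two sums in Eq.~\eqref{nmhv2}. Each factor must have two negative helicities, which fixes the helicity of the internal gluon and gives the last two columns of Eq.~\eqref{table}. If $k\le x$, the negative helicity of $k$ has passed to $x$, with a factor $\ab{ik}^4/\ab{ix}^4$. The numerators $\ab{i\varphi}^4\ab{\hat xj}^4$ and $\ab{ij}^4\ab{\hat x\varphi}^4$ then give the first column. The iteration ends on a trace of two negative-helicity gluons, which vanishes by Property 2.

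With three traces, $B$ and $C$ must lie on opposite sides. If $B$ is on the side of $x$, the numerator is $\ab{\varphi j}^4\ab{ik}^4$. Reducing $A$, $B$ and $C$ in turn gives the first line of Eq.~\eqref{nmhv3}, because the reduction of one trace changes neither its total momentum nor any $\lambda$.

The iteration ends on Eq.~\eqref{three}, multiplied by $\PT(A)/\PT(i,r)$ and the analogous factors for $B$ and $C$. For the reduced pair, $T_A=2\,\PT(i,r)\,\tau_A\tau_A$ with $\tau_A=\lambda_i\langle i|P_A$. With these vectors, $4Y=\mathcal Y$ and $\mathcal N^2=-\PT(i,r)\ab{ij}^2\ab{i|P_AP_C|k}^2\ab{k|\ell P_B|j}^2$. This gives the rest of Eq.~\eqref{nmhv3}.

As a check, take $A=(i,1,2)$, $B=(j,b)$ and $k=2$. Equation~\eqref{nmhv2} has a single term, equal to $\rho_B[1b]^4/([i1][12][2i][jb]^2)$. This is the parity conjugate of Eq.~\eqref{mhv}, as required at five points.

\subsection*{Two-to-Two Scattering}

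Set $M_2=0$, and let $s=(p_1+p_2)^2$, $t=(p_1+p_3)^2$ and $u=(p_1+p_4)^2$. Including QCD, the four-gluon amplitude is
\begin{align}
\M(1^-2^-3^+4^+)=\ab{12}^2[34]^2\Big[&\frac{f_2^2}{2}\Big(\frac{\delta^{a_1a_3}\delta^{a_2a_4}}{t^2}+\frac{\delta^{a_1a_4}\delta^{a_2a_3}}{u^2}\Big)\nonumber\\
&-2g_s^2\Big(\frac{f^{a_1a_3e}f^{a_2a_4e}}{st}+\frac{f^{a_1a_4e}f^{a_2a_3e}}{su}\Big)\Big],
\end{align}
with $f^{abe}f^{abe'}=N_c\delta^{ee'}$. Let $d=N_c^2-1$ and $\sigma_k=s^k+t^k+u^k$. Summing over colors and over the six nonzero helicity configurations, we obtain
\begin{equation}\label{gggg}
\sum|\M|^2=\frac{f_2^4d^2}{2}\,(\sigma_4\sigma_{-4}-3)
+\frac{d\,\big[(f_2^4-4N_cg_s^2f_2^2)\,\sigma_6+4N_c^2g_s^4\,\sigma_2\sigma_4\big]}{s^2t^2u^2}.
\end{equation}
For $d=1$ and $g_s=0$, one quarter of this expression is the photon result in Eq.~(18) of Ref.~\cite{CL2}. Likewise, Eq.~\eqref{mhv} reproduces the three squared amplitudes with quarks in Ref.~\cite{CL1}, provided these are read as averaged over the four initial helicity states.

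The $gg\to gg$ formula of Ref.~\cite{CL1} depends on $f_0$, which Property 1 excludes. It should be replaced by the $f_2^4$ terms of Eq.~\eqref{gggg}. In particular, the forward behavior is $f_2^4d^2s^4/t^4$, two powers of $t$ more singular than reported there.

\section{Final Remarks}\label{sec4}

We have shown that the tree-level scattering of any number of massless quarks and gluons in agravity is fixed by the three-point amplitudes of QCD and the exchange \eqref{two}. The key fact is Eq.~\eqref{zero}. Under the shift \eqref{shift2}, conservation of the graviton current removes the pole attached to a single pair, and the recursion closes on amplitudes with external matter only.

The MHV amplitudes and the NMHV gluon amplitudes are given in closed form, exactly in the couplings at tree level. Equations~\eqref{rec1}, \eqref{two} and \eqref{three} suffice for every process through order $f_2^4$, and hence for all processes with up to seven partons. With four or more clusters our result is the recursion, which we have not solved in closed form. The limit $M_2\to\infty$ at fixed $M_P$ gives the corresponding amplitudes of QCD coupled to GR, with no dilaton or $B$-field.

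Since $f_0$ drops out, a hierarchy between $f_0$ and $f_2$ has no effect on these amplitudes. In agravity, every $2\to n$ differential cross section at fixed angles and energy fractions scales as $1/s$. This follows from dimensional analysis, and we draw no conclusion about unitarity from it. Quark masses and the trace anomaly invalidate the argument for $R=0$, so massive quarks and loop corrections require a separate analysis.

\appendix
\section*{Appendix: Vertices of the Three-Pair Amplitude}

A diagram with three pairs has either one cubic graviton vertex or one pair that absorbs a graviton from each of the others. By Eq.~\eqref{exchange}, the field of a pair is $h_X=-2\kappa T_X/\Delta_X$, which is transverse and traceless. Such tensors are spanned by squares $\tau_X\tau_X$ with $\tau_X^2=\tau_X\cdot P_X=0$. By linearity it suffices to take $h_X=\tau_X\tau_Xe^{\ii P_X\cdot x}$. We use the parametrization $g=\eta\,e^{h}$, in which $\sqrt{-g}=1$ for these fields.

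\emph{Cubic vertex.} Up to a total derivative,
\begin{equation}
I=\int R=\int\Big(\frac14g^{\mu\nu}\partial_\mu g^{\rho\sigma}\partial_\nu g_{\rho\sigma}+\frac12g_{\sigma\nu}\partial_\mu g^{\rho\sigma}\partial_\rho g^{\mu\nu}\Big).
\end{equation}
For transverse $h$, the cubic part of the integrand reduces to $\frac14h^{\mu\nu}\partial_\mu h^{\rho\sigma}\partial_\nu h_{\rho\sigma}+\frac12h_{\sigma\nu}\partial_\mu h^{\rho\sigma}\partial_\rho h^{\mu\nu}$. Its trilinear coefficient is $Y^2/2$: the first term gives the squares and the second gives the cross terms.

Let $\mathbf R$ be the matrix $R^\mu{}_\nu$. Then $\delta I=-\int\tr(\mathbf R\,g^{-1}\delta g)$, with $g^{-1}\delta g=\delta h-\frac12[h,\delta h]+\cdots$. The commutator drops out against the symmetric matrix $\mathbf R^{(1)}$. Hence $\int\tr(h_A\mathbf R^{(2)}_{BC})=-Y^2/2$. Moreover $\mathbf R_A^{(1)}=\frac12P_A^2h_A$, and the $R^2$ terms have no cubic part because $R^{(1)}=0$. The trilinear term of the action is therefore
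\begin{equation}\label{cubic}
\frac{1}{4\kappa}\,(P_A^2+P_B^2+P_C^2-M_2^2)\,Y^2 .
\end{equation}

\emph{Gluon line.} The Lagrangian is $-\frac14G\cdot e^{-H}G$, where $(HG)_{\mu\nu}=h_\mu{}^\rho G_{\rho\nu}+h_\nu{}^\rho G_{\mu\rho}$. For traceless $h$, the operator $H$ exchanges self-dual and anti-self-dual forms. Let $f=\ii\,p\wedge\epsilon$ denote the external field strengths. The contact term is proportional to $(H_Bf_i)\cdot(H_Cf_a)$, which vanishes because the two factors have opposite duality.

Write $\tau_B=\lambda_j\tilde\xi$ and $\tau_C=\lambda_k\tilde\zeta$. Then
\begin{equation}
H_Bf_i=\frac{\ii\ab{ji}}{\sqrt2}\,(\lambda_j\tilde\xi)\wedge(\lambda_i\tilde\xi),\qquad
H_Cf_a=\frac{\ii[a\zeta]}{\sqrt2}\,(\lambda_k\tilde\zeta)\wedge(\lambda_k\tilde\lambda_a).
\end{equation}
By the Schouten identity, their contractions with $\ell$ are $\frac{\ii}{2\sqrt2}\ab{ij}^2\,(\ell|\xi])\,\tilde\xi$ and $\frac{\ii}{2\sqrt2}[a\zeta]^2\,\lambda_k\,(\langle k|\ell)$. The exchange diagram is the product of these two vectors divided by $\ell^2$:
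\begin{equation}\label{cg}
\frac{\ab{ij}^2\langle k|\ell|\xi]^2[a\zeta]^2}{16\,\ell^2}=\frac{\mathcal N^2}{16\,\ell^2}.
\end{equation}
The second diagram follows from $B\leftrightarrow C$.

\emph{Quark line.} With the vierbein $e^{h/2}$, the Lagrangian through second order is
\begin{equation}
\frac\ii2(e^{-h/2})_\alpha{}^\mu\,\bar\psi\gamma^\alpha\overleftrightarrow\partial_{\!\mu}\psi+\frac{\ii}{16}h_{\alpha\mu}\partial_\nu h^\alpha{}_\rho\,\bar\psi\gamma^{\mu\nu\rho}\psi .
\end{equation}
The exchange diagram is $\frac14(\tau_B\cdot p_i)(\tau_C\cdot p_a)\,\mathcal N/\ell^2$. With $p_-=p_i-p_a$, the contact term is
\begin{equation}
\frac{\tau_B\cdot\tau_C}{16}\,\langle i|\,\slashed\tau_B(\tau_C\cdot p_-)+\slashed\tau_C(\tau_B\cdot p_-)+\gamma_{\mu\nu\rho}\tau_B^\mu(P_B-P_C)^\nu\tau_C^\rho\,|a].
\end{equation}
The two values of $\ell$, namely $p_i+P_B$ and $p_i+P_C$, have sum $p_-$ and difference $P_B-P_C$. Since $\langle i|\slashed p_-|a]=0$, the matrix element above equals $\mathcal N+(B\leftrightarrow C)$. The quark line therefore gives
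\begin{equation}\label{cq}
\frac{\mathcal N\tilde{\mathcal N}}{16\,\ell^2}+(B\leftrightarrow C).
\end{equation}
For on-shell gravitons, the factorization of gravitational Compton amplitudes into gauge-theory factors is well known \cite{CSS}.

Multiplying Eqs.~\eqref{cubic}, \eqref{cg} and \eqref{cq} by $-2\kappa/\Delta_X$ for each graviton gives Eq.~\eqref{three}.

\begin{thebibliography}{99}
\bibitem{tHV} G.~'t Hooft and M.~Veltman, Ann.\ Inst.\ H.\ Poincar\'e A \textbf{20}, 69 (1974).
\bibitem{Stelle} K.~S.~Stelle, Phys.\ Rev.\ D \textbf{16}, 953 (1977).
\bibitem{agravity} A.~Salvio and A.~Strumia, arXiv:1403.4226.
\bibitem{SSV} A.~Salvio, A.~Strumia and H.~Veerm\"ae, arXiv:1808.07883.
\bibitem{Holdom} B.~Holdom, arXiv:2110.02246; arXiv:2107.01727.
\bibitem{CL1} I.~F.~Cunha and A.~C.~Lehum, arXiv:2505.19957.
\bibitem{CL2} I.~F.~Cunha and A.~C.~Lehum, arXiv:2603.05476.
\bibitem{Dona} P.~Don\`a, S.~Giaccari, L.~Modesto, L.~Rachwa\l{} and Y.~Zhu, arXiv:1506.04589.
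\bibitem{Menezes} G.~Menezes, arXiv:2112.00978.
\bibitem{Witten} E.~Witten, arXiv:hep-th/0312171.
\bibitem{BW} N.~Berkovits and E.~Witten, arXiv:hep-th/0406051.
\bibitem{ACJS} T.~Azevedo, M.~Chiodaroli, H.~Johansson and O.~Schlotterer, arXiv:1803.05452.
\bibitem{JMT} H.~Johansson, G.~Mogull and F.~Teng, arXiv:1806.05124.
\bibitem{CHY} F.~Cachazo, S.~He and E.~Y.~Yuan, arXiv:1409.8256.
\bibitem{BCFW} R.~Britto, F.~Cachazo, B.~Feng and E.~Witten, arXiv:hep-th/0501052.
\bibitem{AHK} N.~Arkani-Hamed and J.~Kaplan, arXiv:0801.2385.
\bibitem{Cheung} C.~Cheung, arXiv:0808.0504.
\bibitem{CEK} T.~Cohen, H.~Elvang and M.~Kiermaier, arXiv:1010.0257.
\bibitem{CKNST} C.~Cheung, K.~Kampf, J.~Novotny, C.-H.~Shen and J.~Trnka, arXiv:1509.03309.
\bibitem{Dixon} L.~J.~Dixon, arXiv:hep-ph/9601359.
\bibitem{BG} F.~A.~Berends and W.~T.~Giele, Nucl.\ Phys.\ B \textbf{306}, 759 (1988).
\bibitem{RS} A.~A.~Rosly and K.~G.~Selivanov, arXiv:hep-th/9611101; K.~G.~Selivanov, arXiv:hep-th/9711111.
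\bibitem{DHPS} L.~J.~Dixon, J.~M.~Henn, J.~Plefka and T.~Schuster, arXiv:1010.3991.
\bibitem{DH} J.~M.~Drummond and J.~M.~Henn, arXiv:0808.2475.
\bibitem{CSS} S.~Y.~Choi, J.~S.~Shim and H.~S.~Song, arXiv:hep-th/9411092.
\end{thebibliography}

\end{document}
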